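\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Dir}{{\mathcal D}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\Op}{{\mathcal O}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{Random zero sets with arbitrary intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study Gaussian entire functions built from Fock spaces with weight $e^{-2L\phi}$, where $\mu=\Delta\phi$ is any locally finite positive measure on $\C$. No doubling, continuity or growth condition is imposed. We prove that their normalised logarithms satisfy a large deviation principle at speed $L^2$, with a good rate function, if and only if $\mu$ is not carried by a polar set. The rate function is explicit, and the polar part of $\mu$ drops out of it. For such measures, all hole probabilities are at least $e^{-CL^2}$ exactly when $\phi$ is locally bounded. For continuous $\phi$ we find the exact exponent for every bounded Borel hole. These results sharpen the estimates of Buckley, Massaneda and Ortega-Cerd\`a for doubling measures, and apply to both of their constructions.
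\end{abstract}
\maketitle

\section{Introduction}

Given a locally finite positive measure $\mu$ on the plane, one may ask for a point process that follows $\mu$ very closely at high density. The Poisson process of intensity $L\mu$ is available for every $\mu$, but it is rather loose: it leaves a set $E$ empty with probability $e^{-L\mu(E)}$. Buckley, Massaneda and Ortega-Cerd\`a \cite{BMO} showed that zeroes of Gaussian analytic functions (GAFs) do much better if $\mu$ is \emph{doubling}, that is, if $\mu(D(z,2r))\le C\mu(D(z,r))$ for all $z$ and $r$.

They choose a subharmonic $\phi$ with $\Delta\phi=\mu$, define $\rho_L$ by $L\mu(D(z,\rho_L(z)))=1$, and work in the space of entire functions with squared norm
\begin{equation}\label{bmonorm}
\int_\C|h|^2e^{-2L\phi}\frac{dm}{\rho_L^2},
\end{equation}
where $m$ is Lebesgue measure. A GAF is formed from either an orthonormal basis or a frame of reproducing kernels, and in both cases the counting measure of the zeroes, divided by $L$, tends to $\mu/2\pi$. For frames they prove that a smooth linear statistic deviates from its limit with probability at most $e^{-cL^2}$, and that the probability of a bounded open hole lies between $e^{-CL^\tau}$ and $e^{-cL^2}$. Here $\tau\ge2$, and they reach $\tau=2$ under an extra hypothesis on the decay of the kernel. For bases they obtain, of these estimates, only the upper bound for the hole probability.

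We shall remove the doubling condition and replace the estimates by exact asymptotics. Very little needs to be known about the norm.

\begin{defn}
Let $\phi\not\equiv-\infty$ be subharmonic on $\C$. A family of non-zero Hilbert spaces $(\F_L,\|\cdot\|_L)$ of entire functions, defined for large $L$, is \emph{adapted to $\phi$} if there are numbers $0\le k_L=o(L)$ such that
\begin{equation}\label{adapted}
\int_\C|h|^2e^{-2L\phi}(2+|z|)^{-k_L}dm\le\|h\|_L^2\le\int_\C|h|^2e^{-2L\phi}(2+|z|)^{k_L}dm
\end{equation}
for every entire $h$, where $\|h\|_L=\infty$ if $h\notin\F_L$.
\end{defn}

The basic example is $\|h\|_L^2=\int|h|^2e^{-2L\phi}dm$. (If $\mu$ is not carried by a polar set, this space is non-zero for large $L$ by Section~\ref{kernels}.) Fix an adapted family and put
\[
f_L=\sum_na_ne_n^L,\qquad u_L=\frac1L\log|f_L|,\qquad n_L=\frac L{2\pi}\Delta u_L,
\]
where $(e_n^L)$ is an orthonormal basis of $\F_L$ and the $a_n$ are independent $\mathcal N_\C(0,1)$ variables. Thus $n_L$ counts the zeroes of $f_L$, and the covariance $K_L$ of $f_L$ is the reproducing kernel of $\F_L$.

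Both constructions of \cite{BMO} are of this form, with $k_L=O(\log L)$. Indeed, the estimates in \cite[Section 2.1]{BMO} give $|\log\rho_L(z)|\lesssim\log L+\log(2+|z|)$. By \cite[Section 2.2]{BMO}, the covariance of the frame GAF is the reproducing kernel for a norm equivalent to \eqref{bmonorm}, uniformly in $L$.

Let $\SH$ be the space of subharmonic functions $u\not\equiv-\infty$ on $\C$, with the $L^1_\loc$ topology. Let $\mu_0$ be the restriction of $\mu$ to $\{\phi>-\infty\}$. This is the non-polar part of $\mu$, so $\mu_0=0$ precisely when $\mu$ is carried by a polar set. On the cone $\Dir=\{w\in H^1_\loc(\C):w\ge0,\ \nabla w\in L^2(\C)\}$ define
\[
J(w)=\frac1{2\pi}\int_\C|\nabla w|^2dm+\frac1\pi\int_\C w\,d\mu_0 .
\]
For $u\in\SH$ set $I(u)=J(\phi-u)$ if $\phi-u\in\Dir$, and $I(u)=\infty$ otherwise.

\begin{thm}\label{ldp}
Let $\mu=\Delta\phi$ be any locally finite positive measure and let $(\F_L)$ be adapted to $\phi$.

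\noindent (a) If $\mu_0\ne0$ then $u_L$ satisfies the large deviation principle at speed $L^2$ with good rate function $I$. That is, the sets $\{I\le S\}$, $S<\infty$, are compact, and for every Borel set $A\subset\SH$
\[
-\inf_{A^\circ}I\le\liminf_{L\to\infty}\frac{\log\Pro[u_L\in A]}{L^2}\le\limsup_{L\to\infty}\frac{\log\Pro[u_L\in A]}{L^2}\le-\inf_{\overline A}I .
\]

\noindent (b) If $\mu_0=0$ then $u_L$ satisfies no large deviation principle at this speed with a good rate function.
\end{thm}

For linear statistics this gives a bound whose constant does not involve $\mu$.

\begin{cor}\label{zeros}
Suppose that $\mu_0\neq0$.

\noindent (a) In the vague topology, $n_L/L$ satisfies the large deviation principle at speed $L^2$ with the good rate function $\nu\mapsto\inf\{I(u):\Delta u=2\pi\nu\}$. Along the integers, $n_L/L\to\mu/2\pi$ almost surely.

\noindent (b) If $\psi\not\equiv0$ is a real Lipschitz function with compact support and $\delta>0$, then
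\[
\limsup_{L\to\infty}\frac1{L^2}\log\Pro\left[\Big|\frac1L\int\psi\,dn_L-\frac1{2\pi}\int\psi\,d\mu\Big|\ge\delta\right]\le-\frac{2\pi\delta^2}{\int|\nabla\psi|^2dm},
\]
and equality holds for some $\mu$, $\psi$ and $\delta$.
\end{cor}

A hole event has empty interior in $\SH$, so Theorem~\ref{ldp} gives no lower bound for its probability. A separate argument supplies one.

\begin{thm}\label{dischole}
Suppose that $\mu_0\ne0$.

\noindent (a) For each $z_0\in\C$ and all $r>0$ outside a countable set,
\[
\lim_{L\to\infty}\frac1{L^2}\log\Pro[n_L(D(z_0,r))=0]=-\inf\{I(u):u\text{ is harmonic in }D(z_0,r)\}.
\]

\noindent (b) We have $\liminf L^{-2}\log\Pro[n_L(U)=0]>-\infty$ for every bounded open $U$ if and only if $\phi$ is locally bounded.
\end{thm}

If $\phi$ is continuous (and finite) the hole can be arbitrary. Call $u\in H^1_\loc$ \emph{weakly harmonic} on a bounded Borel set $E$ if $\int\nabla u\cdot\nabla w\,dm=0$ for every $w\in H^1(\C)$ that vanishes almost everywhere outside $E$. For a Lipschitz domain this is ordinary harmonicity.

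\begin{thm}\label{hole}
Suppose that $\phi$ is continuous and $\mu\ne0$, and let $E$ be a bounded Borel set. Among the functions in $\SH$ that are weakly harmonic on $E$, the functional $I$ has a unique minimiser $u_E$, and $I(u_E)<\infty$.

\noindent (a) As $L\to\infty$,
\[
\Pro[n_L(E)=0]=\exp\{-I(u_E)L^2+o(L^2)\}.
\]

\noindent (b) Conditionally on $n_L(E)=0$, the measure $n_L/L$ converges vaguely to $\Delta u_E/2\pi$ in probability.

\noindent (c) If $\mu$ is doubling and $D$ is a disc then $I(u_D)\simeq\mu(D)^2$, with constants depending only on the doubling constant.
\end{thm}

\begin{rems}
1. A doubling measure satisfies $\mu(D(z,r))\lesssim r^\gamma$ locally, for some $\gamma>0$ \cite[Lemma 2.1]{Ch}, so $\phi$ is continuous. Hence $\tau=2$ for both constructions of \cite{BMO}, with no hypothesis on the kernel, and the two have the same exponent.

\noindent 2. Let $\phi=|z|^2/2$. The function equal to $e\log^+|z|$ for $|z|\le\sqrt e$ and to $\phi$ elsewhere has $I=e^2/4$, which is Nishry's constant \cite{Nis} for the unit disc.

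\noindent 3. When $\mu_0=0$ we make no assertion about $n_L/L$. Nor do we determine what happens at the exceptional radii in Theorem~\ref{dischole} when $\phi$ is discontinuous.
\end{rems}

For $\phi=|z|^2/2$ the order $L^2$ is due to Sodin and Tsirelson \cite{ST}. The conditional distribution of the zeroes was found by Ghosh and Nishry \cite{GN} for a disc, and by Nishry and Wennman \cite{NW} for sufficiently smooth Jordan domains. The latter authors also recast the problem as an obstacle problem for the Dirichlet integral. Du \cite{Du} treats the weights $|z|^\beta$ and centred discs. Zeitouni and Zelditch \cite{ZZ} proved a large deviation principle for zeroes of polynomials with a smooth weight, and $I$ is a form of their functional that makes sense for infinite and singular measures. Holes on compact Riemann surfaces are studied in \cite{DGW,WX}, and estimates on manifolds are given in \cite{SZZ,DLM}. Eum \cite{Eum} has recently proved a large deviation principle for a different model, determinantal processes of infinite rank with smooth weights.

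The arguments of \cite{ZZ,GN,NW,Du} use the joint density of the zeroes of a polynomial, whereas $\F_L$ need not contain any non-zero polynomial. We estimate instead the probability that $u_L$ lies below a given function. For the upper bound we split off a piece of $\mu$ with continuous potential, and for the lower bound we cut out the polar part at negligible cost. Several tools are borrowed. Sampling the GAF at many points and bounding the covariance determinant comes from \cite{SZZ,Nis}, and our use of the Ohsawa--Takegoshi theorem from \cite{Dem}. Differentiating a volume along a path of weights comes from \cite{BB}, and \eqref{morse} is a local Morse inequality as in \cite{Ber}.

Section~2 contains the potential theory and the kernel estimates. Theorem~\ref{ldp} and Corollary~\ref{zeros} are proved in Section~3, Theorem~\ref{dischole} in Section~4 and Theorem~\ref{hole} in Section~5.

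We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ when the reverse inequality also holds. Constants do not depend on $L$, discs are open, and $\|\cdot\|_p$, $p=1,2$, is the norm of $L^p(m)$.

\section{Energies and Fock Spaces}
\subsection{Technical preliminaries}
The classical facts below may be found in \cite[Theorem 4.1.9]{Ho1}, \cite{Ran} and \cite{AH}.

The set $\SH$ is closed in $L^1_\loc$. A subset that is locally uniformly bounded above, and on which $\max_{\overline\D}u$ is bounded below, is relatively compact. If $g$ is continuous on a compact set $X$, then $u\mapsto\max_X(u-g)$ is upper semicontinuous on $\SH$ (Hartogs' lemma).

A function in $H^1_\loc$ has Lebesgue points outside a polar set, and we always use the corresponding representative. Write $U^\nu(z)=\int\log|z-\zeta|\,d\nu(\zeta)$ and $\En(\nu)=-\int U^\nu d\nu$. Let $\nu\ge0$ have compact support and finite energy; the energy is finite, for instance, if $\nu\le\Delta u$ with $u\in\SH\cap H^1_\loc$. Then $\nu$ does not charge polar sets, and $w\mapsto\int w\,d\nu$ is continuous on $H^1(D)$ for each disc $D\supset\supp\nu$. If $\nu\neq0$, Poincar\'e's inequality therefore gives
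\begin{equation}\label{poincare}
\|w\|_{H^1(D)}\lesssim\|\nabla w\|_2+\Big|\int w\,d\nu\Big|.
\end{equation}
For two such measures with the same mass,
\begin{equation}\label{energy}
2\pi\En(\nu-\sigma)=\|\nabla U^{\nu-\sigma}\|_2^2,\qquad\Big|\int w\,d(\nu-\sigma)\Big|^2\le\frac{\En(\nu-\sigma)}{2\pi}\|\nabla w\|_2^2 .
\end{equation}

If $v\in H^1_\loc$ and $\Delta v$ is a signed Radon measure, then $\Delta v$ vanishes on polar sets. This is because the indicator of a compact polar set is the bounded pointwise limit of test functions, supported in a fixed disc, whose gradients tend to $0$ in $L^2$.

Call a measure \emph{tame} if it is positive, non-zero, compactly supported and has a continuous potential. If $\mu_0\neq0$ there are tame measures
\begin{equation}\label{exhaust}
\sigma_1\le\sigma_2\le\cdots\quad\text{increasing to }\mu_0/2\pi .
\end{equation}
Indeed, Lusin's theorem gives increasing compact sets $X_j$, exhausting $\mu_0$, such that $\phi|_{X_j}$ is finite and continuous. Let $2\pi\sigma_j=\mu|_{X_j}$. Both $U^{\sigma_j}$ and the subharmonic function $\phi-U^{\sigma_j}$ are upper semicontinuous, so their restrictions to $X_j$ are continuous. By the continuity principle $U^{\sigma_j}$ is continuous on $\C$. In particular $\mu_0$ does not charge polar sets.

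Finally, fix a smooth non-increasing $\theta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The cut-offs $\chi_T(z)=\theta(T^{-1}\log|z|)$ increase to $1$ as $T\to\infty$, and
\begin{equation}\label{cutoff}
\|\nabla\chi_T\|_2^2+\|\Delta\chi_T\|_1\lesssim1/T .
\end{equation}

\subsection{The rate function}
In this subsection $\mu_0\ne0$. Put $J_j(w)=\frac1{2\pi}\|\nabla w\|_2^2+2\int w\,d\sigma_j$, so that $J_j$ increases to $J$ on $\Dir$.

\begin{lemma}\label{compact}
If $w_j\in\Dir$ and $S=\liminf J_j(w_j)<\infty$, then a subsequence converges in $L^1_\loc$ to some $w\in\Dir$ with $J(w)\le S$. In particular the sets $\{I\le S\}$ are compact.
\end{lemma}
\begin{proof}
By \eqref{poincare} with $\nu=\sigma_1$, a subsequence realising the lower limit converges weakly in $H^1_\loc$, and so in $L^1_\loc$. The limit satisfies $J_i(w)\le S$ for each $i$. Let $i\to\infty$.
\end{proof}

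\begin{lemma}\label{compare}
Let $u\in\SH$ and $w\in\Dir$, with $J(w)<\infty$. If $v=\phi-u$ satisfies $0\le v\le w$ a.e., then $v\in\Dir$ and
\[
J(v)+\frac1{2\pi}\|\nabla(w-v)\|_2^2\le J(w).
\]
Consequently $J(v)<J(w)$ unless $v=w$.
\end{lemma}
\begin{proof}
Let $w_M=\min(w,M)$ and $v_M=\min(v,M)=\phi-\max(u,\phi-M)$. Then $v_M$ is bounded and $\Delta v_M$ is a signed Radon measure with $\Delta v_M\le\mu$. Applying $|\nabla h|^2=\frac12\Delta h^2-h\Delta h$ to mollifications of $v_M$ shows that $v_M\in H^1_\loc$. Hence $\Delta v_M$ vanishes on polar sets, and so $\Delta v_M\le\mu_0$. By mollification and bounded convergence,
\[
\int\nabla v_M\cdot\nabla\xi\,dm+\int\xi\,d\mu_0\ge0
\]
for every bounded, compactly supported $\xi\ge0$ in $H^1$. The choice $\xi=\chi_T^2(w_M-v_M)$ yields
\[
\|\chi_T\nabla v_M\|_2^2\le\|\chi_T\nabla v_M\|_2\big(\|\nabla w\|_2+2M\|\nabla\chi_T\|_2\big)+\int w\,d\mu_0 ,
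\]
so $\nabla v_M\in L^2$. Letting $T\to\infty$ with the same $\xi$ we now obtain
\[
\int\nabla v_M\cdot\nabla(w_M-v_M)\,dm+\int(w_M-v_M)\,d\mu_0\ge0 .
\]
This is the stated inequality for $v_M$ and $w_M$, and we let $M\to\infty$. If $J(v)=J(w)$ then $w-v$ is a constant, which vanishes because $\mu_0\ne0$.
\end{proof}

\begin{lemma}\label{localise}
Let $u\in\SH$ with $u\le\phi$, and let $D$ be a disc. Suppose that $w\in\Dir$, $J(w)<\infty$ and $w\ge\phi-u$ a.e.\ in $D$. Then there is $\tilde u\in\SH$ with $\tilde u=u$ in $D$ and $I(\tilde u)\le J(w)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{compact}, $J$ has a minimiser $w^*$ on $\{w'\in\Dir:w'\ge w\}$. Perturbing by non-negative test functions gives $\Delta w^*\le\mu_0$, so $\phi-w^*$ agrees a.e.\ with some $u^*\in\SH$. We have $u^*\le u$ in $D$. Take $\tilde u=\max(u,u^*)$ and apply Lemma~\ref{compare} to $\tilde u$ and $w^*$.
\end{proof}

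Let $\mathcal M_j$ be the set of positive measures that have bounded, compactly supported densities and the same mass as $\sigma_j$.

\begin{lemma}\label{dual}
If $u\in\SH$ and $u\le\phi$, then
\[
I(u)\le\sup_j\sup_{\nu\in\mathcal M_j}\Big\{2\int(\phi-u)\,d\nu-\En(\nu-\sigma_j)\Big\}.
\]
\end{lemma}
\begin{proof}
Put $v=\phi-u$ and assume that the right-hand side $S$ is finite. Fix $j$, let $s$ be the mass of $\sigma_j$, and write $G(\nu)$ for the expression in braces and $S_j$ for its supremum. We have
\begin{equation}\label{concave}
(1-t)G(\nu')+tG(\nu)+t(1-t)\En(\nu-\nu')=G((1-t)\nu'+t\nu)\le S_j .
\end{equation}
Taking $t=1/2$ shows that a maximising sequence $(\nu_n)$ is Cauchy for $\En$. By \eqref{poincare} and \eqref{energy}, the functions $U^{\sigma_j-\nu_n}$, normalised to have $\sigma_j$-mean zero, converge in $H^1_\loc$ to some $p$, and their gradients converge in $L^2$. Put $\nu'=\nu_n$ in \eqref{concave}, let $n\to\infty$, subtract $(1-t)S_j$, divide by $t$ and let $t\to0$. The result is
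\[
S_j\ge G(\nu)+\lim_n\En(\nu-\nu_n)=2\int(v-p)\,d\nu+\frac1{2\pi}\|\nabla p\|_2^2\qquad(\nu\in\mathcal M_j).
\]
Thus $v\le w_j:=p+c$ a.e., where $2sc=S_j-\frac1{2\pi}\|\nabla p\|_2^2$. In particular $w_j\in\Dir$ and $J_j(w_j)=S_j\le S$. Lemma~\ref{compact} gives $w\ge v$ with $J(w)\le S$, and Lemma~\ref{compare} gives $I(u)\le S$.
\end{proof}

\subsection{Kernel estimates}\label{kernels}
The first inequality in \eqref{adapted} and the sub-mean value property give
\begin{equation}\label{diag}
K_L(z,z)\le\frac{(3+|z|)^{k_L}}{\pi r^2}\exp\Big(2L\sup_{D(z,r)}\phi\Big),\qquad0<r\le1 .
\end{equation}
We also need a lower bound for $\Gamma_L(z)=\det(K_L(z_i,z_j))$, where $z=(z_1,\dots,z_N)$. It will come from products of a polynomial and an auxiliary entire function.

Given $b\in\SH$, call a family $(q_L)$ of entire functions \emph{$b$-admissible} if, for some fixed $n$,
\begin{equation}\label{admissible}
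\int_\C|q_L|^2e^{-2Lb}(1+|z|^2)^{-n}dm\le e^{o(L)} .
\end{equation}
We use two results, valid for every $\Psi\in\SH$. By H\"ormander's theorem \cite[Theorem 4.4.2]{Ho2}, the equation $\bar\partial\alpha=F$ has a solution with
\[
\int|\alpha|^2e^{-2\Psi}(1+|z|^2)^{-2}dm\le\int|F|^2e^{-2\Psi}dm
\]
whenever the right-hand side is finite. By the Ohsawa--Takegoshi theorem \cite{OT}, there is a holomorphic $q$ on $\D$ with $q(0)=e^{\Psi(0)}$ and $\int_\D|q|^2e^{-2\Psi}dm\le C$, where $C$ is absolute.

\begin{lemma}\label{aux}
Let $b\in\SH$ and let $D$ be a disc.

\noindent (a) Given $N=O(L)$ points $z_i\in D$, there are $b$-admissible $q_L$ with $|q_L(z_i)|\ge e^{Lb(z_i)}$ for all $i$.

\noindent (b) If $b$ is harmonic near $\overline D$, there are $b$-admissible $q_L$ with $|q_L|\ge e^{Lb}$ on $\overline D$.
\end{lemma}
\begin{proof}
(a) Let $q$ be as above, let $\chi\in C_c^\infty(\D)$ equal $1$ near $0$, and solve $\bar\partial\alpha=q\bar\partial\chi/z$. The entire function $\chi q-z\alpha$ takes the value $e^{\Psi(0)}$ at $0$, and its norm in $L^2(e^{-2\Psi}(1+|z|^2)^{-3}dm)$ is bounded by an absolute constant. After a translation, this shows that evaluation at $z_i$ has norm at least $ce^{Lb(z_i)}$ on the Hilbert space defined by the integral in \eqref{admissible} with $n=3$. Here $c>0$ depends only on $D$.

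Let $G$ be a standard Gaussian vector in the span of the $N$ corresponding reproducing kernels. Then $\|G\|^2>2N$ has probability at most $1/2$, and each event $|G(z_i)|^2<c^2e^{2Lb(z_i)}/(2N)$ has probability less than $1/(2N)$. Take a realisation avoiding all these events and put $q_L=\sqrt{2N}\,G/c$.

(b) We may assume that $D=D(0,r_0)$ and that $b=\operatorname{Re}G$ with $G$ holomorphic in $D(0,r_3)$, where $r_0<r_1<r_2<r_3$. Let $\chi\in C_c^\infty(D(0,r_3))$ equal $1$ on $D(0,r_2)$. Solve $\bar\partial\alpha=e^{LG}\bar\partial\chi$ with $2\Psi=2Lb+n\log(1+|z|^2)$. Then $\alpha e^{-LG}$ is holomorphic in $D(0,r_2)$ and
\[
\int_{D(0,r_1)}|\alpha e^{-LG}|^2dm\le C(1+r_1^2)^{n+2}(1+r_2^2)^{-n}.
\]
For a large $n$, independent of $L$, this gives $|\alpha e^{-LG}|\le1/2$ on $\overline D$. Take $q_L=2(\chi e^{LG}-\alpha)$.
\end{proof}

Let $\sigma$ be tame, of mass $s$, and let $\zeta_1,\zeta_2,\dots$ be independent points with law $\sigma/s$. We write
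\begin{equation}\label{poly}
N=\lfloor sL-k_L-\sqrt L\rfloor,\qquad p_L(z)=\prod_{i\le N}(z-\zeta_i),\qquad V(\zeta)=\prod_{i<j\le N}|\zeta_i-\zeta_j| .
\end{equation}
By the strong law of large numbers, and its version for $U$-statistics, almost surely
\begin{equation}\label{typical}
\frac1L\sum_{i\le N}\delta_{\zeta_i}\to\sigma\ \text{ weakly},\qquad\frac1{L^2}\log V(\zeta)^2\to-\En(\sigma).
\end{equation}
A sequence in $\supp\sigma$ with these properties will be called \emph{typical}. For such a sequence $L^{-1}\log|p_L|\to U^\sigma$ locally uniformly off $\supp\sigma$.

\begin{prop}\label{det}
Suppose that $b\in\SH$, that $U^\sigma+b\le\phi$ and that $(q_L)$ is $b$-admissible.

\noindent (a) For every typical sequence, $p_Lq_L$ and $h_j=p_Lq_L/(z-\zeta_j)$ have norm at most $e^{o(L)}$ in $\F_L$, uniformly in $j\le N$.

\noindent (b) Uniformly in $z\in\C^N$,
\[
\Gamma_L(z)\ge e^{-L^2\En(\sigma)-o(L^2)}\,V(z)^2\prod_{i\le N}|q_L(z_i)|^2 .
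\]
\end{prop}
\begin{proof}
(a) Let $p$ be $p_L$, or $p_L$ with any one factor removed. By \eqref{typical} and Hartogs' lemma, $N^{-1}\log|p|\le U^\sigma/s+o(1)$ on a large closed disc. Outside the disc $N^{-1}\log|p|-U^\sigma/s$ is harmonic and bounded above, so the inequality holds on $\C$. Since $U^\sigma/s-\log(2+|z|)$ is bounded,
\[
|p(z)|\le e^{LU^\sigma(z)+o(L)}(2+|z|)^{-k_L-\sqrt L}.
\]
Now use \eqref{admissible} and the second inequality in \eqref{adapted}.

(b) Fix a typical sequence. The determinant of the matrix with entries $\prod_{k\ne j}(z_i-\zeta_k)$ is a constant multiple of the Vandermonde determinant in $z$, and the constant is found by setting $z=\zeta$. Thus $|\det(h_j(z_i))|=V(\zeta)V(z)\prod|q_L(z_i)|$. The Cauchy--Schwarz inequality in $\bigwedge^N\F_L$ and Hadamard's inequality give $|\det(h_j(z_i))|^2\le\Gamma_L(z)\prod\|h_j\|_L^2$. Apply (a) and \eqref{typical}.
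\end{proof}

\section{Large deviations}
Theorem~\ref{ldp} rests on two estimates for the probability that $u_L$ lies below a continuous function.

\begin{prop}\label{upper}
Suppose that $\mu_0\neq0$, that $\nu\in\mathcal M_j$ and that $g$ is continuous. Then
\[
\limsup_{L\to\infty}\frac1{L^2}\log\Pro[u_L\le g\text{ on }\supp\nu]\le-2\int(\phi-g)\,d\nu+\En(\nu-\sigma_j).
\]
\end{prop}

\begin{prop}\label{lower}
Let $\mu$ be arbitrary. Suppose that $I(u)<\infty$, that $g$ is continuous on a compact set $X$, and that $u<g$ on $X$. Then
\[
\liminf_{L\to\infty}\frac1{L^2}\log\Pro[u_L\le g\text{ on }X]\ge-I(u).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{upper}]
Put $\sigma=\sigma_j$ and $b=\phi-U^\sigma\in\SH$. Since $b\in L^1(\nu)$, we can fix a sequence $(z_i)$ that is typical for $\nu$ and satisfies $L^{-1}\sum_{i\le N}b(z_i)\to\int b\,d\nu$. The density of the vector $(f_L(z_i))_{i\le N}$ is at most $\pi^{-N}\Gamma_L(z)^{-1}$, so the probability is at most $\Gamma_L(z)^{-1}\prod e^{2Lg(z_i)}$. By Lemma~\ref{aux}(a) and Proposition~\ref{det}(b), the upper limit is at most
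\[
2\int(g-b)\,d\nu+\En(\nu)+\En(\sigma)=2\int(g-\phi)\,d\nu+\En(\nu-\sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Fix $\eps>0$. We use the following approximation, proved below.

\begin{claim}\label{smooth}
There are a smooth function $\varphi>\phi$ and a non-negative $w\in C_c^\infty(\C)$ such that, writing $\varphi_t=\varphi-tw$, we have $\varphi_1<g$ on $X$ and
\begin{equation}\label{path}
\frac1\pi\int_0^1\!\!\int_\C w\,(\Delta\varphi_t)^+dm\,dt\le I(u)+\eps .
\end{equation}
\end{claim}

Let $D$ be a disc containing $X\cup\supp w$, and put $Q_t(h)=\int_D|h|^2e^{-2L\varphi_t}dm$. Uniformly in $t\in[0,1]$, $z\in X\cup\supp w$ and entire $h$,
\begin{equation}\label{morse}
|h(z)|^2e^{-2L\varphi_t(z)}\le\frac L{2\pi}\big((\Delta\varphi_t(z))^++o(1)\big)Q_t(h).
\end{equation}
To see this let $\eta>0$ and $a=(\Delta\varphi_t(z))^++\eta$. For a small $r$, independent of $t$ and $z$, the function $|h|^2\exp(-2L\varphi_t+La|\cdot-z|^2/2)$ is subharmonic in $D(z,r)\subset D$. Integrate it over this disc against $\exp(-La|\cdot-z|^2/2)$, which has total mass $2\pi(1-e^{-Lar^2/2})/(La)$. As $\eta$ is arbitrary, \eqref{morse} follows.

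Let $F$ be a finite partial sum of the series for $f_L$, and let $Z(t)=\E[e^{-Q_t(F)}]$. Under the probability measure $Z(t)^{-1}e^{-Q_t(F)}d\Pro$, the function $F$ is a standard Gaussian vector for the Hermitian form $\|\cdot\|_L^2+Q_t$. Hence the second moment $\E_t|F(z)|^2$ for this measure is at most $\sup_h|h(z)|^2/Q_t(h)$, and \eqref{morse} gives
\[
-\frac{Z'(t)}{Z(t)}=2L\int w\,e^{-2L\varphi_t}\,\E_t|F|^2\,dm\le\frac{L^2}\pi\int w\,(\Delta\varphi_t)^+dm+o(L^2).
\]
By Jensen's inequality $-\log Z(0)\le\int_DK_L(z,z)e^{-2L\varphi}dm$. This tends to $0$ by \eqref{diag}, since $\phi<\varphi$ and $\phi$ is upper semicontinuous. Both bounds are uniform over the partial sums, so
\[
\E[e^{-Q_1(f_L)}]\ge\exp\{-(I(u)+\eps)L^2-o(L^2)\}.
\]
The left-hand side is at most $\Pro[Q_1(f_L)\le L^3]+e^{-L^3}$. When $Q_1(f_L)\le L^3$ and $L$ is large, \eqref{morse} gives $u_L\le\varphi_1+o(1)\le g$ on $X$. Let $\eps\to0$.
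\end{proof}

\begin{proof}[Proof of Claim~\ref{smooth}]
Choose $M>0$ with $\phi-M<g$ on $X$. Replacing $u$ by $\max(u,\phi-M)$ does not increase $I(u)$, so we may assume that $v=\phi-u\le M$. The set $X'=\{z\in X:\phi(z)\ge g(z)\}$ is compact. Given $\eta\in(0,1)$, we first find $\chi\in C_c^\infty$ with $0\le\chi\le1$, $\chi=1$ on $X'$ and
\begin{equation}\label{chi}
\|\nabla\chi\|_2^2+\|\Delta\chi\|_1\le\eta,\qquad\int\chi\,d(\mu-\mu_0)\le\eta .
\end{equation}
Fix a large $T$, and a compact set $P\subset\{\phi=-\infty\}$ with $(\mu-\mu_0)(\supp\chi_T\setminus P)\le\eta$. If $P$ is empty take $\chi=\chi_T$. Otherwise, since $P$ is polar, Evans' theorem \cite[Section 5.5]{Ran} provides a probability measure $\lambda$ on $P$ with $U^\lambda=-\infty$ on $P$. The function $\theta(-U^\lambda/T')$ is smooth, vanishes near $P$, and equals $1$ on $X'$ for large $T'\ge T$. The flux of $\nabla U^\lambda$ through each regular level curve is $2\pi$, so by the coarea formula this function satisfies \eqref{cutoff} with $T'$ in place of $T$. Its product with $\chi_T$ satisfies \eqref{chi}.

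Let a subscript $\delta$ denote convolution with a radial mollifier at scale $\delta$, and put $\varphi=\phi_\delta+\delta$ and $w=\chi v_\delta$. As $\delta\downarrow0$ the functions $\varphi-w=(1-\chi)\phi_\delta+\chi u_\delta+\delta$ decrease. Their limit is $u<g$ on $X'$ and at most $\phi<g$ on $X\setminus X'$. By compactness $\varphi-w<g$ on $X$ for small $\delta$. Moreover
\[
\Delta\varphi_t=(1-t\chi)\Delta\phi_\delta+t\chi\Delta u_\delta-t(2\nabla\chi\cdot\nabla v_\delta+v_\delta\Delta\chi),
\]
so $\|(\Delta\varphi_t)^-\|_1\le2\sqrt\eta\,\|\nabla v\|_2+M\eta$. Since $w\le M$, the left-hand side of \eqref{path} is at most
\[
\frac1\pi\int w_\delta\,d\mu+\frac1{2\pi}\|\nabla w\|_2^2+O(\sqrt\eta).
\]
Here $\|\nabla w\|_2\le\|\nabla v\|_2+M\sqrt\eta$. Also $w_\delta-\chi\,(v_\delta)_\delta\to0$ uniformly, while $(v_\delta)_\delta$ lies in $[0,M]$ and tends to $v$ wherever $\phi$ is finite. Thus $\limsup_{\delta\to0}\int w_\delta\,d\mu\le\int v\,d\mu_0+M\eta$ by \eqref{chi}. Choose $\eta$ small and then $\delta$ small.
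\end{proof}

\begin{proof}[Proof of Theorem~\ref{ldp}]
(a) The level sets of $I$ are compact by Lemma~\ref{compact}. We note that if $K_L(z,z)\le A$ on $D(z_0,2r)$, then
\begin{equation}\label{tail}
\Pro\Big[\sup_{D(z_0,r)}|f_L|^2>tA\Big]\le2e^{-t/8}.
\end{equation}
Indeed, the supremum is at most $4Y$, where $Y$ is the mean of $|f_L|^2$ over $D(z_0,2r)$, and $\E[e^{Y/(2A)}]\le2$ by Jensen's inequality. There are now three steps.

1. \emph{Exponential tightness.} By \eqref{diag} there are constants $C_n$ such that, once $L$ is large, $K_L(z,z)\le e^{2L(C_n-n)}$ on $D(0,2n)$ for every $n\ge1$. By \eqref{tail}, $u_L\le C_n$ on $D(0,n)$ for all $n$, outside an event of probability at most $2\sum_n\exp(-e^{2Ln}/8)$. Proposition~\ref{upper}, with $g=-M$ and $\nu\in\mathcal M_1$ uniform on $\D$, gives
\[
\limsup L^{-2}\log\Pro\big[\max\nolimits_{\overline\D}u_L\le-M\big]\le C-cM
\]
with $c>0$. So for each $S$, the function $u_L$ lies in a fixed compact set with probability at least $1-e^{-SL^2}$ for large $L$.

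2. \emph{The upper bound.} By Step 1 and a finite covering, it suffices to find, for each $u\in\SH$ and $S<I(u)$, a neighbourhood $\Op$ of $u$ with $\limsup L^{-2}\log\Pro[u_L\in\Op]\le-S$.

If $u\le\phi$, Lemma~\ref{dual} and monotone convergence give $j$, $\nu\in\mathcal M_j$ and a continuous $g>u$ with $2\int(\phi-g)\,d\nu-\En(\nu-\sigma_j)>S$. The set $\Op=\{u':u'<g\text{ on }\supp\nu\}$ is open by Hartogs' lemma, and Proposition~\ref{upper} applies.

Otherwise there are $z_0$, $0<r\le1$ and $c$ with $u(z_0)>c>\sup_{D(z_0,3r)}\phi$. Let $\Op$ consist of the functions whose mean over $D(z_0,r)$ exceeds $c$. Then $\Pro[u_L\in\Op]$ is doubly exponentially small, by \eqref{diag} and \eqref{tail}.

3. \emph{The lower bound.} Let $\Op$ be open, $u\in\Op$ and $I(u)<\infty$. Choose continuous $g_n>u$ decreasing to $u$, and consider the closed sets $A_n=\{u':u'\le g_n\text{ on }D(0,n)\}$. Suppose that $\inf_{A_n\setminus\Op}I\le I(u)$ for all $n$. The compact sets $(A_n\setminus\Op)\cap\{I\le I(u)\}$ are then non-empty and nested. A common element $u'$ satisfies $u'\le u$, $u'\ne u$ and $I(u')\le I(u)$, contradicting Lemma~\ref{compare}.

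Hence $\inf_{A_n\setminus\Op}I>I(u)$ for some $n$. By Step 2 and Proposition~\ref{lower},
\[
\Pro[u_L\in\Op]\ge\Pro[u_L\in A_n]-\Pro[u_L\in A_n\setminus\Op]\ge e^{-I(u)L^2-o(L^2)}.
\]

(b) If $\mu_0=0$ then $I(\phi-M)=0$ for all $M>0$. By Proposition~\ref{lower}, each of the closed sets $\{u:u\le-n\text{ on }\D\}$ has probability $e^{-o(L^2)}$. A good rate function would have a zero in each of them, and so in their intersection, which is empty.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{zeros}]
(a) The map $u\mapsto\Delta u/2\pi$ is continuous, so the contraction principle applies. Since $I$ vanishes only at $\phi$, the almost sure convergence follows from the Borel--Cantelli lemma.

(b) Suppose that $I(u)<\infty$ and that $v=\phi-u$ satisfies $|\int\psi\,\Delta v|\ge2\pi\delta$. Then $\|\nabla v\|_2\|\nabla\psi\|_2\ge2\pi\delta$, so $I(u)\ge2\pi\delta^2/\|\nabla\psi\|_2^2$. This gives the bound.

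For equality take $\phi=\log^+|z|$, $\psi=\min(1,\log^+(1/|z|))$ and $\delta<1$. Then $\|\nabla\psi\|_2^2=2\pi$ and $\int\psi\,d\mu=0$. For $\delta<t\le1$ the function $u=\phi-t\psi$ is subharmonic, with $\frac1{2\pi}\int\psi\,\Delta u=t$ and $I(u)=t^2$. Apply the lower bound in Theorem~\ref{ldp} and let $t\downarrow\delta$.
\end{proof}

\section{Proof of Theorem~\ref{dischole}}
Let $f$ be the GAF of a Hilbert space $\F$ of entire functions, and let $\mathcal B$ be a closed, convex, symmetric set of entire functions. The Cameron--Martin formula and Anderson's inequality \cite{Bog} give
\begin{equation}\label{shift}
e^{-\|h\|^2}\,\Pro[f\in\mathcal B]\le\Pro[f-h\in\mathcal B]\le\Pro[f\in\mathcal B],
\end{equation}
the first inequality for $h\in\F$ and the second for all entire $h$. We also need the following observations.

\begin{lemma}\label{sweep}
Suppose that $\mu_0\ne0$.

\noindent (a) If $I(u)<\infty$ then $\Delta u$ is not carried by a polar set.

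\noindent (b) If $\phi$ is locally bounded then, for every disc $D$, some $u$ with $I(u)<\infty$ is harmonic in $D$. If $\mu$ is doubling we can take $I(u)\lesssim\mu(D)^2$.
\end{lemma}
\begin{proof}
(a) Let $v=\phi-u$. The measure $\Delta v=\mu-\Delta u$ vanishes on polar sets. If $\Delta u$ were carried by a polar set we would have $\Delta v=\mu_0$. Then $\int\chi_T\,d\mu_0=-\int\nabla\chi_T\cdot\nabla v\,dm\to0$, a contradiction.

(b) Write the Poisson modification of $\phi$ in $D$ as $\phi+G$, where $0\le G\le M$. Then $\phi+G-M$ is harmonic in $D$ and lies between $\phi-M$ and $\phi$. Apply Lemma~\ref{localise} with $w=M\chi$, where $0\le\chi\le1$, $\chi=1$ on $D$, $\chi=0$ outside the concentric disc $2D$, and $\|\nabla\chi\|_2\lesssim1$. This gives $I(u)\lesssim M^2+M\mu(2D)$.

If $D$ has radius $r$, then $G(z)\le\frac1{2\pi}\int_D\log\frac{2r}{|z-\zeta|}\,d\mu(\zeta)$ for $z\in D$. A doubling measure satisfies $\int_{D(z,R)}\log\frac{2R}{|z-\zeta|}\,d\mu(\zeta)\lesssim\mu(D(z,R))$ \cite[Lemma 2.3]{Ch}. With $R=2r$ this shows that we can take $M\lesssim\mu(D)$.
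\end{proof}

\begin{proof}[Proof of Theorem~\ref{dischole}]
Let $D=D(z_0,r)$ and let $H(r)\in[0,\infty]$ be the infimum in (a). The functions harmonic in $D$ form a closed set, so Theorem~\ref{ldp} bounds the upper limit by $-H(r)$. We show that
\begin{equation}\label{sandwich}
\liminf L^{-2}\log\Pro[n_L(D)=0]\ge-H(r')\qquad\text{for all }r'>r.
\end{equation}
As $H$ is monotone, this proves (a).

Let $u$ be harmonic in $D'=D(z_0,r')$ with $I(u)<\infty$. By Lemma~\ref{sweep}(a), and \eqref{exhaust} applied to $\Delta u$, there is a tame $\sigma\le\Delta u/2\pi$. Its support misses $D'$, so $b=u-U^\sigma\in\SH$ is harmonic in $D'$. Take $q_L$ from Lemma~\ref{aux}(b), fix a typical sequence and $\eps>0$, and put $h=e^{-\eps L}p_Lq_L$. For large $L$ we have $\|h\|_L\le1$ by Proposition~\ref{det}(a), and $|h|>e^{L(u-2\eps)}$ on $\overline D$. Since $f_L$ cannot vanish where $|f_L-h|<|h|$, \eqref{shift} gives
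\[
\Pro[n_L(D)=0]\ge e^{-1}\,\Pro[u_L\le u-2\eps\text{ on }\overline D].
\]
Let $\chi\ge0$ be a test function equal to $1$ on $D'$. Lemma~\ref{localise} provides $\tilde u$, equal to $u-3\eps$ in $D'$, with $I(\tilde u)\le J(\phi-u+3\eps\chi)$. Apply Proposition~\ref{lower} to $\tilde u$ and let $\eps\to0$ to get \eqref{sandwich}.

For (b), if $\phi$ is locally bounded then $H$ is finite by Lemma~\ref{sweep}(b), and we apply \eqref{sandwich} to a disc containing $U$. If $\phi$ is unbounded below on a compact subset of $U$, then no $u\le\phi$ is harmonic in $U$. In that case the limit is $-\infty$ by Theorem~\ref{ldp}.
\end{proof}

\section{Proof of Theorem~\ref{hole}}
Throughout this section $\phi$ is continuous and $\mu\ne0$. Then $\mu_0=\mu$ and $\phi\in H^1_\loc$. Let $I_E(u)=I(u)$ if $u$ is weakly harmonic on $E$, and $I_E(u)=\infty$ otherwise.

Weak harmonicity is preserved under weak convergence in $H^1_\loc$, so the proof of Lemma~\ref{compact} shows that $I_E$ has compact level sets. Its minimum is finite by Lemma~\ref{sweep}(b). By convexity two minimisers differ by a constant, which must be zero because $\mu\ne0$. This defines $u_E$.

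Weak convergence does not detect the fine structure of $E$, so we shall use the Kac--Rice formula. Suppose that $\F_L$ contains $qp$ for all polynomials $p$ of degree less than $N$, where $q$ has no zeroes in a disc $D$. Let $\Omega\subset D^N$ be a Borel set of tuples with distinct entries, and let $\mathcal A$ be a Borel set of entire functions. Write $f^z$ for $f_L$ conditioned to vanish at $z_1,\dots,z_N$, which is the GAF of the corresponding subspace of $\F_L$. Then
\begin{equation}\label{KR}
\E\big[\mathbf 1_{\mathcal A}(f_L)\,\#\{z\in\Omega:f_L(z_i)=0\ \forall i\}\big]=\int_\Omega\frac{\E\big[\mathbf 1_{\mathcal A}(f^z)\prod_i|(f^z)'(z_i)|^2\big]}{\pi^N\Gamma_L(z)}\,dm(z).
\end{equation}
No regularity of $\mathcal A$ is needed. Indeed, fix the component of $f_L$ orthogonal to the functions $qp$. Each $z$ then determines a unique $p$ for which $f_L$ vanishes at $z$. Apply the area formula to the holomorphic map $z\mapsto p$, and average over the fixed component.

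The upper bound depends on the fact that the zeroes rarely crowd into a set of small capacity.

\begin{lemma}\label{crowd}
Given a disc $D$ and $a,S>0$, there is $\eta>0$ with the following property. Let $G\subset D$ be a Borel set. Suppose that some $W\ge0$ in $H^1$, supported in $D$, satisfies $W\ge1$ a.e.\ on $G$ and $\|\nabla W\|_2\le\eta$. Then $\Pro[n_L(G)\ge aL]\le e^{-SL^2}$ for large $L$.
\end{lemma}
\begin{proof}
Let $D'$ be the concentric disc whose radius is larger by $1$. Fix a tame $\sigma\le\mu/2\pi$ of mass $s<a$, and let $N$ be as in \eqref{poly}. Let $b$ be the Poisson modification of $\phi-U^\sigma$ in $D'$, lowered by a constant so that $U^\sigma+b\le\phi$. By Lemma~\ref{aux}(b) and Proposition~\ref{det}, formula \eqref{KR} applies and $\Gamma_L(z)\ge e^{-CL^2}V(z)^2$ on $D^N$. In this proof $C$ does not depend on $G$, $W$, $\eta$ or the parameter $T$ below.

Write $f^z=F\prod_i(\cdot-z_i)$, so that $\prod|(f^z)'(z_i)|^2=V(z)^4\prod|F(z_i)|^2$. Conditioning reduces variances, so Cauchy's formula on $\partial D'$ and \eqref{diag} give $\E|F(z_i)|^2\le e^{CL}$. By H\"older's inequality $\E\prod|F(z_i)|^2\le N!\,e^{CLN}$. The zeroes in $D$ are almost surely simple, as $K_L(z,z)>0$ there \cite[Lemma 2.4.1]{HKPV}. Therefore \eqref{KR} yields
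\begin{equation}\label{vander}
\Pro[n_L(G)\ge aL]\le e^{CL^2}\int_{G^N}V(z)^2dm(z).
\end{equation}

Let $T\geq1$ and $r=e^{-TN}$, and let $W_r(z)$ be the mean of $W$ over $D(z,r)$. Since $\|W-W_r\|_2\le r\eta$, the set $G'=\{|W-W_r|>1/2\}$ has area at most $r^2$ if $\eta\le1/2$. The tuples with at least $N/2$ entries in $G'$ thus contribute at most $e^{(C-T)N^2}$ to the integral in \eqref{vander}.

For almost every other tuple, $\sum W_r(z_i)\ge N/4$. Let $\lambda$ be the sum of the uniform probability measures on the discs $D(z_i,r)$, and let $\lambda'$ be the uniform measure of mass $N$ on $\partial D'$. Then $\int W\,d(\lambda-\lambda')\ge N/4$. By \eqref{energy} and the subharmonicity of the logarithm,
\[
\frac{\pi N^2}{8\eta^2}\le\En(\lambda-\lambda')\le-\log V(z)^2+N\log\frac1r+CN^2 .
\]
These tuples contribute at most $\exp\{(C+T-\pi/(8\eta^2))N^2\}$. Choose $T$ large and then $\eta$ small.
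\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{hole}(a)]
We prove that, for every closed $A\subset\SH$,
\begin{equation}\label{holeupper}
\limsup L^{-2}\log\Pro[u_L\in A,\ n_L(E)=0]\le-\inf_AI_E .
\end{equation}
In view of Steps 1 and 2 in the proof of Theorem~\ref{ldp}, we need only consider a function $u$ with $I(u)<\infty$ that is not weakly harmonic on $E$. Given $S$, we must find a neighbourhood $\Op$ of $u$ with $\Pro[u_L\in\Op,\ n_L(E)=0]\le e^{-SL^2}$ for large $L$.

There is $w\in H^1$, vanishing a.e.\ outside $E$, with $\int\nabla u\cdot\nabla w\,dm\ne0$. After passing to $w^+$ or $w^-$, truncating and scaling, we may assume that $0\le w\le1$. Fix a disc $D\supset\overline E$ and $M>\Delta u(\overline D)/2\pi$. Since $\Delta u\ge0$, there is $a>0$ such that every sufficiently fine mollification $\psi$ of $w$ is supported in $D$ and satisfies $\frac1{2\pi}\int\psi\,\Delta u>2a$. Consider the neighbourhood
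\[
\Op=\Big\{u':\frac1{2\pi}\int\psi\,\Delta u'>2a,\ \ \frac1{2\pi}\Delta u'(\overline D)<M\Big\}.
\]
If $u_L\in\Op$, the zeroes at which $\psi\le a/M$ contribute at most $aL$ to $\int\psi\,dn_L$. If also $n_L(E)=0$, then at least $aL$ zeroes lie in $G=\{\psi>a/M\}\setminus E$. The function $W=M|\psi-w|/a$ is at least $1$ a.e.\ on $G$, and $\|\nabla W\|_2$ is as small as we please. Lemma~\ref{crowd} applies.
\end{proof}

For the lower bound we first move the mass of $\Delta u_E$ off $E$.

\begin{lemma}\label{approx}
Given $\eta>0$, there are $\eps\in(0,\eta)$, a disc $B\supset\overline E$, a measure $\sigma$ and a function $b\in\SH$ such that:
\begin{itemize}
\item $\sigma$ is positive and non-zero, has a bounded density and compact support in $B$, and $\sigma(E)=0$;
\item $b$ is harmonic near $\overline B$ and $U^\sigma+b\le\phi$;
\item $\liminf L^{-2}\log\Pro[u_L\le U^\sigma+b-2\eps\text{ on }\overline B]\ge-I(u_E)-\eta$.
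\end{itemize}
\end{lemma}
\begin{proof}
Write $u=u_E$. By Lemma~\ref{sweep}(a) there is a disc $D\supset\overline E$ such that $\nu=\frac1{2\pi}\Delta u|_D$ is non-zero. This measure has finite energy. Let $\mathcal C$ be the cone of positive measures that have bounded density and compact support in $D$, and vanish on $E$.

We show that $\nu$ lies in the closure of $\mathcal C$ in $H^{-1}(\C)$. Otherwise the Hahn--Banach theorem gives $w\in H^1$ with $\int w\,d\nu>0$ and $w\le0$ a.e.\ in $D\setminus E$. For $\chi\in C_c^\infty(D)$ the function $\chi w^+$ vanishes a.e.\ outside $E$, so $\int\chi w^+d\nu=0$ by weak harmonicity. Letting $\chi$ increase to $1$ in $D$ gives a contradiction.

Choose $\nu_n\in\mathcal C$ tending to $\nu$. The masses converge, so we may take them equal to that of $\nu$. The subharmonic functions $u_n=U^{\nu_n}+(u-U^\nu)$ are continuous in $D$. Moreover $u_n-u\to0$ in $H^1_\loc$, and uniformly outside $2D$. By Hartogs' lemma and the continuity of $\phi$, there are positive $\eps_n\to0$ with $u_n\le\phi+\eps_n$ on $\C$.

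Let $\chi\ge0$ be a test function equal to $1$ on $D$, and put $w_n=\phi-u+\chi|u-u_n+4\eps_n|$. Then $J(w_n)\to I(u)$, because $\mu$ has locally finite energy. Lemma~\ref{localise} gives $\tilde u_n$, equal to $u_n-4\eps_n$ in $D$, with $I(\tilde u_n)\le J(w_n)$.

For a large $n$ take $\sigma=\nu_n$, $\eps=\eps_n$, $b=u-U^\nu-\eps_n$, and a disc $B$ with $\overline E\cup\supp\nu_n\subset B\Subset D$. Then $U^\sigma+b-2\eps=u_n-3\eps_n$, so the last property is Proposition~\ref{lower} applied to $\tilde u_n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{hole}(a)]
We use the objects of Lemma~\ref{approx} and the notation \eqref{poly}. Take $q_L$ from Lemma~\ref{aux}(b) for the disc $B$, and put
\[
g=U^\sigma+b-2\eps,\qquad\mathcal B=\{F:|F|\le e^{Lg}\text{ on }\overline B\},\qquad h=e^{-\eps L}p_Lq_L .
\]
Let $\Omega$ be the set of $\zeta\in(B\setminus E)^N$ for which
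\[
\|h\|_L\le1,\qquad|h|\ge2e^{Lg}\text{ on }\partial B,\qquad V(\zeta)^4\prod_ie^{-2LU^\sigma(\zeta_i)}\ge e^{-\eps L^2}.
\]
By \eqref{typical} and Proposition~\ref{det}(a), every typical sequence satisfies these inequalities for large $L$. Hence $(\sigma/s)^{\otimes N}(\Omega)\to1$. As $\sigma$ has a bounded density, $\Omega$ has Lebesgue measure at least $e^{-CL}$.

Let $\mathcal A$ be the set of functions with exactly $N$ zeroes in $B$. Fix $\zeta\in\Omega$ and suppose that $f^\zeta-h\in\mathcal B$. The function $f^\zeta/h-1$ is holomorphic near $\overline B$ and bounded by $1/2$ on $\partial B$, hence in $B$. Thus $f^\zeta\in\mathcal A$, and
\[
\prod_i|(f^\zeta)'(\zeta_i)|^2\ge4^{-N}V(\zeta)^4\prod_ie^{2L(b(\zeta_i)-\eps)}\ge4^{-N}e^{-\eps L^2}\prod_ie^{2Lg(\zeta_i)} .
\]
Since $h$ vanishes at the $\zeta_i$, the first inequality in \eqref{shift} shows that this event has probability at least $e^{-1}\Pro[f^\zeta\in\mathcal B]$.

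Given the values $f_L(\zeta_i)$, the function $f_L$ is a translate of $f^\zeta$. The second inequality in \eqref{shift} therefore gives
\[
\Pro[f_L\in\mathcal B]\le\Pro[f^\zeta\in\mathcal B]\;\Pro\big[|f_L(\zeta_i)|\le e^{Lg(\zeta_i)}\ \forall i\big]\le\Pro[f^\zeta\in\mathcal B]\,\frac{\prod_ie^{2Lg(\zeta_i)}}{\Gamma_L(\zeta)} .
\]
When these estimates are combined the determinant cancels, and the integrand in \eqref{KR} is at least $e^{-1}(4\pi)^{-N}e^{-\eps L^2}\Pro[f_L\in\mathcal B]$ on $\Omega$. The left-hand side of \eqref{KR} is at most $N!\,\Pro[n_L(E)=0]$. By the last property in Lemma~\ref{approx},
\[
\liminf L^{-2}\log\Pro[n_L(E)=0]\ge-I(u_E)-2\eta ,
\]
and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hole}(b) and (c)]
If $\Op$ is an open neighbourhood of $u_E$, then $\inf_{\SH\setminus\Op}I_E>I(u_E)$ by compactness and uniqueness. So (b) follows from (a) and \eqref{holeupper}.

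The upper bound in (c) is Lemma~\ref{sweep}(b). For the lower bound take $\psi\ge0$ in $C_c^\infty(D)$, equal to $1$ on $\frac12D$, with $\|\nabla\psi\|_2\lesssim1$. Then
\[
\mu(D)\lesssim\int\psi\,d\mu=-\int\nabla\psi\cdot\nabla(\phi-u_D)\,dm\lesssim I(u_D)^{1/2}.\qedhere
\]
\end{proof}

\end{document}
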